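# Large deviations for the stochastic heat equation with rough noise: the sharp regularity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stochastic heat equation on the line with multiplicative noise that is white in time and fractional in space, with Hurst index $H\in(\frac14,\frac12)$. We prove the Freidlin–Wentzell large deviation principle for diffusion coefficients of class $C^{3/2-H}$, with no vanishing or spatial decay condition, and show that it can fail for every smaller exponent. Below the threshold it still holds for nondegenerate Hölder coefficients of order greater than $\frac1{2H}-1$, and, for constant initial data, for every Lipschitz coefficient $\sigma(u)$. These results apply to any family of weak solutions, in a Hölder topology of every order below $H$. We also prove strong existence and pathwise uniqueness without the decay condition of Hu and Wang.

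## 1. Introduction

Fix $T>0$ and $H\in(\frac14,\frac12)$, and put $\beta=\frac12-H\in(0,\frac14)$. For $\varepsilon\in(0,1]$, consider
$$
\partial_tu^\varepsilon=\partial_x^2u^\varepsilon+\sqrt\varepsilon\,\sigma(t,x,u^\varepsilon)\dot W,\qquad u^\varepsilon(0,\cdot)=u_0, \tag{1}
$$
on $[0,T]\times\mathbb R$. The field $W$ is Brownian in time and fractional Brownian of index $H$ in space.

### 1.1. Previous results

Hu, Huang, Lê, Nualart and Tindel [6] proved well-posedness when $\sigma=\sigma(u)$ and $\sigma'$ are Lipschitz, $\sigma(0)=0$, and $u_0$ satisfies $L^p$ conditions that exclude nonzero constants. Hu, Nualart and Zhang [7] proved the large deviation principle (LDP) in that setting.

Hu and Wang [8] removed the condition $\sigma(0)=0$. They obtained weak solutions for Lipschitz coefficients. For uniqueness they required, for some $p_0>6/(4H-1)$,
$$
|\partial_u\sigma(t,x,u)-\partial_u\sigma(t,x,v)|\le C(1+x^2)^{-(1-H)/p_0}|u-v|. \tag{2}
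$$
The same condition is assumed for strong solutions in the recent extension to fractional Laplacians by Qian and Wang [12].

Li, Wang and Zhang [10] proved the LDP in $C([0,T]\times\mathbb R)$ for $u_0\equiv1$. Their hypothesis **(H)** consists of (2), linear growth, continuity of $\sigma,\partial_x\sigma,\partial_u\sigma,\partial_x\partial_u\sigma$, and boundedness of $\partial_u\sigma$, $\partial_x\partial_u\sigma$ and $\partial_x\sigma(t,x,0)$.

To my knowledge, [7] and [10] are the best available LDPs for (1). If $\sigma$ does not depend on $x$, condition (2) forces it to be affine in $u$. Thus neither result covers $\sigma(u)=\sin u$ with $u_0\equiv1$. For space-time white noise, by contrast, locally Lipschitz coefficients of linear growth suffice [13].

### 1.2. Setting

Write $D_zf(y)=f(y+z)-f(y)$ and $\langle x\rangle=1+|x|$. Hölder norms include the supremum norm, and $\|\cdot\|_p$ denotes the norm of $L^p(\Omega)$. Let $p_t$ and $P_t$ be the heat kernel and semigroup of $\partial_x^2$. Put
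$$
\bar u(t)=P_tu_0,\qquad \sigma[\phi](t,x)=\sigma(t,x,\phi(t,x)).
$$

The noise is a cylindrical Wiener process on the homogeneous Sobolev space $\mathcal H$ with norm
$$
\|f\|_{\mathcal H}^2=c_H\int|\hat f(\xi)|^2|\xi|^{2\beta}d\xi=c_H'\int\|D_zf\|_{L^2}^2|z|^{-1-2\beta}dz,
$$
where $c_H=\Gamma(2H+1)\sin(\pi H)/(2\pi)$. The dual $\mathcal H^*$ is a space of distributions in which $C_c^\infty$ is dense. Its norm satisfies $\|h\|_*^2=c\int|\hat h|^2|\xi|^{-2\beta}d\xi$. Let $\mathcal K=L^2(0,T;\mathcal H^*)$.

Using the parabolic distance $d=|t-t'|^{1/2}+|x-x'|$, define
$$
\|\phi\|_{\mu,\delta}=\sup_{n\in\mathbb Z}\langle n\rangle^{-\delta}\|\phi\|_{C^\mu([0,T]\times[n-2,n+2],\,d)}.
$$
Let $\mathcal E$ be the Fréchet space of functions for which these norms are finite for all $0<\mu<H$ and $\delta>0$. By Arzelà–Ascoli and interpolation, a ball for $\|\cdot\|_{\mu',\delta'}$ is totally bounded for $\|\cdot\|_{\mu,\delta}$ if $\mu<\mu'$ and $\delta>\delta'$. Hence $\mathcal E$ is Polish, its closed bounded sets are compact, and a bounded sequence that converges pointwise converges in $\mathcal E$.

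A *solution* of (1) is an adapted process with paths in $\mathcal E$, on any filtered probability space carrying the noise, such that for each $(t,x)$, almost surely,
$$
u(t,x)=\bar u(t,x)+\sqrt\varepsilon\int_0^tp_{t-s}(x-\cdot)\sigma[u](s)\,dW_s.
$$
It is *strong* if it is adapted to the filtration of $W$. For $h\in\mathcal K$, let $S(h)$ be the set of $\phi\in\mathcal E$ solving the skeleton equation
$$
\phi(t,x)=\bar u(t,x)+\int_0^t\big\langle h(s),p_{t-s}(x-\cdot)\sigma[\phi](s)\big\rangle ds.
$$
The Freidlin–Wentzell rate function is
$$
I(\phi)=\inf\{\tfrac12\|h\|_{\mathcal K}^2:\phi\in S(h)\}.
$$

### 1.3. New results

Our standing assumption is the following.

**(A)** The function $u_0$ is bounded and $H$-Hölder, and $\sigma$ is Borel. There are $L<\infty$ and $\theta\in(\frac1{2H}-1,1]$ such that $|\sigma(t,x,0)|\le L$ and, for $|x-y|\le1$,
$$
|\sigma(t,x,u)-\sigma(t,y,v)|\le L\big(|u-v|^\theta+|u-v|+(1+|u|)|x-y|^{\theta H}\big).
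$$

**Theorem 1.** Assume (A). Then (1) has a solution for each $\varepsilon$, the function $I$ has compact level sets in $\mathcal E$, and every family of solutions satisfies
$$
\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P(u^\varepsilon\in\mathcal C)\le-\inf_{\mathcal C}I\qquad\text{for closed }\mathcal C\subset\mathcal E.
$$
Suppose in addition that one of the following holds.

- **(a)** $\partial_u\sigma$ exists and $\sup_t\|\partial_u\sigma(t,\cdot,\cdot)\|_{C^\beta(\mathbb R\times[-M,M])}<\infty$ for every $M$.
- **(b)** $\inf\{|\sigma(t,x,u)|:t\le T,\ x\in\mathbb R,\ |u|\le M\}>0$ for every $M$.
- **(c)** $\sigma=\sigma(u)$ is locally Lipschitz, and either $u_0$ is constant or $\inf_x|\sigma(u_0(x))|>0$.

Then every family of solutions also satisfies
$$
\liminf_{\varepsilon\to0}\varepsilon\log\mathbb P(u^\varepsilon\in O)\ge-\inf_OI\qquad\text{for open }O\subset\mathcal E.
$$

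The exponent $\beta$ in (a) cannot be lowered.

**Theorem 2.** There are pairs $(u_0,\sigma)$ satisfying (A) and
$$
\sup_t\|\sigma(t,\cdot,\cdot)\|_{C^{1+\gamma}(\mathbb R^2)}<\infty\qquad\text{for every }0<\gamma<\beta,
$$
such that $u^\varepsilon=\bar u$ solves (1) for all $\varepsilon$, while $I(\phi)<\infty$ for some $\phi\ne\bar u$. So the lower bound with rate $I$ fails, even in $C([0,T]\times\mathbb R)$. One can arrange either of the following.

- **(i)** $u_0\equiv1$, and $\bar u$ is the only solution of (1).
- **(ii)** $u_0=\sin x$, the derivative $\partial_u\sigma$ is independent of $x$, and $\sigma$ satisfies all of (H) except (2).

**Theorem 3.** Assume (A). Suppose that $\partial_u\sigma$ exists and that there is $q\ge0$ such that, for $M\ge1$, $|u|,|v|\le M$ and $|x-y|\le1$,
$$
|\partial_u\sigma(t,x,u)|\le LM^q,\qquad
|\partial_u\sigma(t,x,u)-\partial_u\sigma(t,y,v)|\le LM^q\big(|u-v|^\theta+|x-y|^{\theta H}\big).
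$$
Then pathwise uniqueness holds for (1), and a strong solution exists.

Hypothesis (H) implies (A), (a) and the hypothesis of Theorem 3, with $\theta=1$. The bounds (13) below place our stochastic and skeleton solutions in the weighted spaces of [8, 10]. Since $\mathcal E$ embeds continuously in $C([0,T]\times\mathbb R)$, Theorem 1 contains the main theorem of [10].

For $u_0\equiv1$, new examples include $\sin u$, $|\sin u|$ and $1+|u|^\theta$. We do not claim uniqueness for (1) under (a), (b) or (c) alone; the LDP holds for any choice of solutions. Our initial data need not be integrable, but they do not include every datum allowed in [7].

The scheme of exponential martingales for the upper bound and changes of measure for the lower bound is classical; see [9], and [11] for martingale solutions of SPDEs. The resonance used in Theorem 2 is in the spirit of Davie's nonuniqueness examples for rough differential equations [3].

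## 2. Basic estimates

Assumption (A) gives $\theta H>\beta$. Fix $\alpha<H$ and $a$ with $\beta<a<\theta\alpha$, and put
$$
\nu=H-\alpha>0,\qquad \kappa=\theta-a/\alpha>0.
$$

### 2.1. Products and compositions

We use a local version of the increment operator of [6]:
$$
\mathcal Nf(y)^2=f(y)^2+\int_{|z|\le1}|D_zf(y)|^2|z|^{-1-2\beta}dz.
$$
The restriction to $|z|\le1$ allows exponential weights, and these are what remove (2). We have
$$
\|f\|_{\mathcal H}\le C\|\mathcal Nf\|_{L^2},\qquad \|kF\|_{\mathcal H}\le C\|\mathcal Nk\cdot\mathcal NF\|_{L^2}, \tag{3}
$$
$$
\mathcal N(Ff)(y)\le C\|F\|_{C^a[y-1,y+1]}\,\mathcal Nf(y). \tag{4}
$$
Indeed, the range $|z|>1$ contributes at most $C\|f\|_{L^2}^2$ to $\|f\|_{\mathcal H}^2$. For the second inequality in (3), write $D_z(kF)=k(\cdot+z)D_zF+FD_zk$ and substitute $(y,z)\mapsto(y+z,-z)$ in the first term. The same product rule and $a>\beta$ give (4).

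Since $\beta<\frac12$, the fractional Hardy inequality [1, Theorem 2.57] gives
$$
\int f(y)^2|y-y_0|^{-2\beta}dy\le C\|f\|_{\mathcal H}^2. \tag{5}
$$
Thus $\|\mathcal Nf\|_{L^2(J)}\le C_{|J|}\|f\|_{\mathcal H}$ for bounded intervals $J$. Define products by $\langle mh,f\rangle=\langle h,mf\rangle$. By (3), (4) and duality, if $m$ and $e$ vanish outside an interval of length $l$, then
$$
\|mh\|_*\le C_l\|m\|_{C^a(\mathbb R)}\|h\|_*,\qquad \|e\|_*\le C_l\|e\|_{L^2}. \tag{6}
$$

Let $J$ be any interval, possibly $\mathbb R$, and let $f,g$ have $C^\alpha(J)$ norms at most $M$. Then
$$
\begin{aligned}
\|\sigma(t,\cdot,f)\|_{C^{\theta\alpha}(J)}&\le C(1+M),\\
\|\sigma(t,\cdot,f)-\sigma(t,\cdot,g)\|_{C^a(J)}&\le C(1+M)\|f-g\|_{L^\infty(J)}^\kappa.
\end{aligned} \tag{7}
$$
The first bound follows from (A). The second follows by interpolating it with the supremum bound $C(1+M)\|f-g\|_{L^\infty(J)}^\theta$.

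For a random function $Y$ and $p\ge2$, set
$$
|Y|_{p,x}=\|Y(x)\|_p+\sup_{0<|z|\le1}|z|^{-\alpha}\|D_zY(x)\|_p.
$$
Minkowski's inequality and (A) give, with $C$ independent of $p$,
$$
\|\mathcal NY(x)\|_p\le C|Y|_{p,x},\qquad \|\mathcal N(\sigma(t,\cdot,Y))(x)\|_p\le C(1+|Y|_{p,x}). \tag{8}
$$

### 2.2. Convolutions

Let $F$ be a predictable field such that $\sup_s\|F(s)\|_{C^a[y-1,y+1]}$ almost surely grows at most polynomially in $y$. Let $\varepsilon\in[0,1]$, and let $h$ be predictable with $\|h\|_{\mathcal K}\le N$ almost surely. Define
$$
Z[F](t,x)=\sqrt\varepsilon\int_0^tp_{t-s}(x-\cdot)F(s)\,dW_s+\int_0^t\langle h(s),p_{t-s}(x-\cdot)F(s)\rangle ds,
$$
$$
F_p^*(s,x)=\sup_ye^{-|x-y|}\|\mathcal NF(s)(y)\|_p.
$$

**Lemma 4.** These integrals are well defined. For $p\ge2$ and $|x-x'|\le1$, with $C$ independent of $p,\varepsilon,N$,
$$
|Z[F](t)|_{p,x}^2\le C(\varepsilon p+N^2)\int_0^t(t-s)^{\nu-1}F_p^*(s,x)^2ds, \tag{9}
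$$
$$
\|Z[F](t,x)-Z[F](t',x')\|_p^2\le C(\varepsilon p+N^2)\,d^{2H}\sup_sF_p^*(s,x)^2. \tag{10}
$$

*Proof.* Let $\|\cdot\|_\bullet$ be the norm of $L^2(e^{2|y|}dy)$, and put $[k]=\|\mathcal Nk\|_\bullet$. For $t\le T$ and $|z|\le1$,
$$
\|\partial_x^jp_t\|_\bullet\le C_jt^{-1/4-j/2},\qquad \|D_zk\|_\bullet\le C\min(\|k\|_\bullet,|z|\|k'\|_\bullet).
$$
Integration in $z$ gives $[\partial_x^jp_t]^2\le Ct^{H-1-j}$ for $j=0,1,2$. Since $\partial_tp_t=\partial_x^2p_t$, it follows that, for $\tau\ge0$ and $t+\tau\le T$,
$$
[p_t]^2\le Ct^{H-1},\qquad [p_{t+\tau}(\cdot+z)-p_t]^2\le Ct^{H-1}\min\Big(1,\frac{\tau+z^2}{t}\Big). \tag{11}
$$
By (3), (4) and (11), the integrands lie in $L^2(0,t;\mathcal H)$ almost surely.

Replace $p_{t-s}$ by a deterministic kernel $k_s$. Apply the Burkholder–Davis–Gundy inequality with constant $2\sqrt p$ [2] to the first integral, and Cauchy–Schwarz to the second. By (3) and Minkowski's inequality, the squared $L^p$ norm of the sum is at most
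$$
C(\varepsilon p+N^2)\int[k_s]^2F_p^*(s,x)^2ds.
$$
Now (9) follows from (11) and $\min(1,z^2/t)\le|z|^{2\alpha}t^{-\alpha}$. For (10), use
$$
\int_0^\infty s^{H-1}\min(1,d^2/s)\,ds=Cd^{2H},\qquad \int_0^{|t-t'|}s^{H-1}ds\le Cd^{2H}.\qquad\square
$$

By (3), (4), (7) and (11), the maps
$$
\phi\mapsto 1_{\{s<t\}}p_{t-s}(x-\cdot)\sigma[\phi](s),\qquad \phi\mapsto\psi\sigma[\phi]\quad(\psi\in C_c^\infty)
$$
are continuous from $\mathcal E$ to $L^2(0,T;\mathcal H)$.

**Lemma 5.** For $0<\mu<H$ and $\delta>0$ there are $p_*$ and $C$ with the following property. Suppose $p\ge p_*$ and
$$
\|Y(t,x)\|_p\le M,\qquad \|Y(t,x)-Y(t',x')\|_p\le Md^H\quad(|x-x'|\le1).
$$
Then $Y$ has a continuous version with $\big\|\|Y\|_{\mu,\delta}\big\|_p\le CM$.

*Proof.* The parabolic dyadic grid of level $k$ in $[0,T]\times[n-2,n+2]$ has $O(8^k)$ neighbouring pairs. Kolmogorov chaining bounds the $L^p$ norm of the $C^\mu$ norm on this box by $CM\sum_k2^{-k(H-\mu-3/p)}$. Choose $p_*\ge\max(6/(H-\mu),2/\delta)$, and sum the $p$th powers with weights $\langle n\rangle^{-\delta p}$. $\square$

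We will use the following form of Gronwall's lemma. For bounded $f\ge0$,
$$
f(t)\le A+B\int_0^t(t-s)^{\nu-1}\sup_{r\le s}f(r)\,ds\ \ \text{for all }t
\quad\Longrightarrow\quad f(t)\le2Ae^{C_\nu B^{1/\nu}t}. \tag{12}
$$
To prove it, multiply by $e^{-\lambda t}$, where $B\Gamma(\nu)\lambda^{-\nu}=\frac12$, and take the supremum.

For $\phi\in\mathcal E$, write $\phi^t(s,x)=\phi(s\wedge t,x)$. The map $t\mapsto\phi^t$ is bounded and pointwise continuous, hence continuous into $\mathcal E$. So $t\mapsto\|\phi^t\|_{\mu,\delta}$ is continuous and nondecreasing.

**Proposition 6.** Let $u$ be adapted, with paths in $\mathcal E$, and suppose $u=\bar u+Z[\sigma[u]]$. Then, for $p\ge2$,
$$
\|u(t,x)\|_p\le C,\qquad \|u(t,x)-u(t',x')\|_p\le Cd^H. \tag{13}
$$
The constant depends on $p,\varepsilon,N$ only through an upper bound for $\varepsilon p+N^2$.

*Proof.* Let $\Omega_t=\{\|u^t\|_{\alpha,1}\le K\}$ and $F(s)=1_{\Omega_s}\sigma[u](s)$. By locality of the Itô integral, $u(t,x)=\bar u(t,x)+Z[F](t,x)$ almost surely on $\Omega_t$. For fixed $x_0$, the function
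$$
f(t)=\sup_xe^{-2|x-x_0|}\,|1_{\Omega_t}u(t)|_{p,x}^2
$$
is bounded. The function $\bar u$ is bounded and $H$-Hölder for $d$. By (8), (9) and the triangle inequality in the exponent, $f$ satisfies the hypothesis of (12), with constants independent of $K$ and $x_0$.

Take $x=x_0$ and let $K\to\infty$. This gives $\sup_{t,x}|u(t)|_{p,x}\le C$. Then (8) and (10) give (13). $\square$

In particular, for fixed $N$, the laws of all such processes are tight in $\mathcal E$, by Lemma 5. The case $\varepsilon=0$ shows that elements of $S(h)$ are bounded and $H$-Hölder on the whole strip, uniformly for $\|h\|_{\mathcal K}\le N$.

## 3. Existence and pathwise uniqueness

In this section $h=0$.

**Existence under (A).** Let $(\tau_n\phi)(t)=\phi((t-1/n)_+)$, and consider
$$
u_n=\bar u+Z[\sigma[\tau_nu_n]].
$$
Lemmas 4 and 5 and (8) construct $u_n$ successively on intervals of length $1/n$. It has paths in $\mathcal E$, and $\sup_{t,x}|u_n(t)|_{p,x}<\infty$ for every $p$. By (8), (9) and (12), this bound is uniform in $n$. So $(u_n)$ is tight, by (10) and Lemma 5.

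Use an orthonormal basis of $\mathcal H$ to view $W$ as an element of $C([0,T];\mathbb R^{\mathbb N})$. Along a subsequence, Skorokhod's theorem gives copies $(u_n,W_n)$ converging almost surely to some $(u,W)$. The independence of future noise increments from the past of the pair passes to the limit. Hence $W$ is a cylindrical Wiener process for the filtration generated by $(u,W)$.

We also have $\tau_nu_n\to u$ in $\mathcal E$. For fixed $(t,x)$, the integrands $X_n$ of the delayed equations therefore converge almost surely in $L^2(0,T;\mathcal H)$ to the integrand $X$ associated with $u$.

To pass to the limit in the integrals, partition $[0,T]$ into $j$ equal intervals. Let $\Pi_j$ project onto the first $j$ basis vectors and replace a function on each interval by its mean on the preceding one, and by zero on the first. These contractions converge strongly to the identity, and $\int\Pi_jX\,dW$ is a continuous function of $(X,W)$. For predictable $Y$, stopping gives
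$$
\mathbb P\Big(\Big|\int Y\,dW\Big|>r\Big)\le r+\mathbb P\Big(\int\|Y\|_{\mathcal H}^2ds>r^3\Big).
$$
Apply this to $X_n-\Pi_jX_n$ and $X-\Pi_jX$. It shows that the copies still satisfy the delayed equations, and that $\int X_n\,dW_n\to\int X\,dW$ in probability. Thus $u$ solves (1).

**Proof of Theorem 3.** Let $u,\tilde u$ be solutions with the same noise and filtration. Put $w=u-\tilde u$, so that
$$
\sigma[u]-\sigma[\tilde u]=bw,\qquad b=\int_0^1\partial_u\sigma(t,x,\tilde u+\lambda w)\,d\lambda.
$$
Choose $\delta$ with $(q+1)\delta=\nu/4$, and let
$$
\Omega_t=\{\|u^t\|_{\alpha,\delta}+\|\tilde u^t\|_{\alpha,\delta}\le K\}.
$$
On $\Omega_s$, the hypothesis gives $\|b(s)\|_{C^a[y-1,y+1]}\le C_K\langle y\rangle^{\nu/4}$.

Put $F(s)=1_{\Omega_s}b(s)w(s)$, so that $w(t)=Z[F](t)$ on $\Omega_t$. The function $f(t)=\sup_xe^{-2|x|}|1_{\Omega_t}w(t)|_{2,x}^2$ is bounded. By (4) and (8), for every $R\ge1$,
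$$
e^{-2|y|}\|\mathcal NF(s)(y)\|_2^2\le C_K\langle y\rangle^{\nu/2}e^{-2|y|}|1_{\Omega_s}w(s)|_{2,y}^2\le C_K\big(R^{\nu/2}f(s)+e^{-R}\big).
$$
For $|y|>R$, the last step uses $|1_{\Omega_s}w(s)|_{2,y}\le C_K\langle y\rangle^\delta$. Now (9) and (12) yield
$$
f(t)\le C_K\exp(-R+C_K\sqrt R).
$$
Letting $R\to\infty$, and then $K\to\infty$, gives $u=\tilde u$.

Finally, apply the existence argument to triples $(u_{n_k},u_{m_k},W)$. By uniqueness, every limit law of $(u_{n_k},u_{m_k})$ is concentrated on the diagonal. By the Gyöngy–Krylov criterion [5, Lemma 1.1], a tight sequence with this property converges in probability. Its limit is a strong solution. $\square$

## 4. The upper bound

For $\psi\in C_c^\infty([0,T)\times\mathbb R)$, define continuous functions on $\mathcal E$ by
$$
\ell_\psi(\phi)=-\iint(\phi-\bar u)(\partial_t\psi+\partial_x^2\psi)\,dx\,dt,\qquad
\Lambda_\psi(\phi)=\ell_\psi(\phi)-\frac12\int_0^T\|\psi\sigma[\phi]\|_{\mathcal H}^2dt.
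$$
We have $-\int_s^TP_{t-s}(\partial_t\psi+\partial_x^2\psi)(t)\,dt=\psi(s)$. If $u=\bar u+Z[\sigma[u]]$, the stochastic Fubini theorem, justified by (3), (8), (11) and (13), therefore gives
$$
\ell_\psi(u)=\sqrt\varepsilon\int_0^T\psi\sigma[u]\,dW+\int_0^T\langle h,\psi\sigma[u]\rangle dt. \tag{14}
$$

For $\phi\in\mathcal E$ and $h\in\mathcal K$,
$$
\phi\in S(h)\iff\ell_\psi(\phi)=\int_0^T\langle h,\psi\sigma[\phi]\rangle dt\ \text{ for all }\psi. \tag{15}
$$
The forward implication is (14). Conversely, the right side says that the difference of the two sides of the skeleton equation is a weak solution of the heat equation with zero initial value. By Lemma 4 this difference is continuous and of polynomial growth, so it vanishes.

We claim that $I=\sup_\psi\Lambda_\psi$. If $\phi\in S(h)$, then (15) gives $\Lambda_\psi(\phi)\le\frac12\|h\|_{\mathcal K}^2$. Conversely, suppose $\sup_\psi\Lambda_\psi(\phi)=c<\infty$. Scaling $\psi$ gives
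$$
|\ell_\psi(\phi)|\le\sqrt{2c}\,\|\psi\sigma[\phi]\|_{L^2(0,T;\mathcal H)}.
$$
Hahn–Banach and (15) then provide $h$ with $\phi\in S(h)$ and $\frac12\|h\|_{\mathcal K}^2\le c$.

Thus $I$ is lower semicontinuous. Its level sets are bounded by Proposition 6, so they are compact.

By (14) and the exponential supermartingale inequality, $\mathbb E\exp(\Lambda_\psi(u^\varepsilon)/\varepsilon)\le1$. If $c<I(\phi)$, choose $\psi$ with $\Lambda_\psi(\phi)>c$. Then $\{\Lambda_\psi>c\}$ is an open neighbourhood of $\phi$ of probability at most $e^{-c/\varepsilon}$. A finite covering proves the upper bound for compact sets.

It remains to prove exponential tightness. Choose a sequence of the norms $\|\cdot\|_{\mu,\delta}$ generating the topology, and denote it by $\|\cdot\|_{(j)}$, $j\ge1$. For each $j$, apply Proposition 6 and Lemma 5 with $p=p_*/\varepsilon$. Since $\varepsilon p$ is then constant,
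$$
\mathbb E\|u^\varepsilon\|_{(j)}^{1/\varepsilon}\le C_j^{1/\varepsilon}\qquad(0<\varepsilon\le1).
$$
The set $\{\phi:\|\phi\|_{(j)}\le C_je^{M+j}\text{ for all }j\}$ is compact. Its complement has probability at most $\sum_je^{-(M+j)/\varepsilon}\le e^{-M/\varepsilon}$. The upper bound therefore extends to closed sets [4, Lemma 1.2.18]. This proves the first part of Theorem 1.

## 5. The skeleton equation

Write $\mathsf H^{\pm1}$ for the usual Sobolev spaces on $\mathbb R$. Let $\phi\in S(h)$ and $v=\phi-\bar u$. By (7) and (13), $\sigma[\phi]$ is bounded in $C^a(\mathbb R)$, uniformly in time. By (3) and (4), $\sigma[\phi]h\in L^2(0,T;\mathsf H^{-1})$. The $L^2$ theory of the linear heat equation gives
$$
v\in C([0,T];L^2)\cap L^2(0,T;\mathsf H^1),\qquad \partial_tv=\partial_x^2v+\sigma[\phi]h\in L^2(0,T;\mathsf H^{-1}). \tag{16}
$$
The set $\{v(t):t\le T\}$ is compact in $L^2$ and uniformly Hölder. Hence
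$$
\sup_t|v(t,x)|\to0\qquad(|x|\to\infty). \tag{17}
$$
Also $\|\partial_x\bar u(t)\|_{L^\infty}\le Ct^{(H-1)/2}$, which is square integrable in $t$.

### 5.1. Uniqueness at the critical exponent

Functions in $C^\beta$ need not be multipliers of $\mathcal H$. The next proof shows that the resulting loss is only logarithmic and can be absorbed.

**Proposition 7.** Under (a), $S(h)$ has at most one element.

*Proof.* Let $\phi_i=\bar u+v_i\in S(h)$ for $i=1,2$, and put $w=\phi_1-\phi_2$. Set
$$
X=\|w\|_{L^2},\qquad Y=\|w\|_{\mathsf H^1},\qquad A=1+\|\partial_x\bar u\|_{L^\infty}+\sum_i\|\partial_xv_i\|_{L^2}.
$$
Then $X\le Y$ and $A\in L^2(0,T)$. By (16),
$$
\tfrac12(X^2)'+Y^2=X^2+\langle h,G\rangle,\qquad G=w(\sigma[\phi_1]-\sigma[\phi_2])=bw^2, \tag{18}
$$
where $b=\int_0^1\partial_u\sigma(t,x,\phi_2+\lambda w)\,d\lambda$. The $\phi_i$ are bounded, so (a) gives $|b|\le C$ and
$$
|D_zb|\le C(A|z|)^\beta+C\sum_i|D_zv_i|^\beta.
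$$

We use the standard inequalities
$$
\|w\|_{L^r}\le CX^{1/2+1/r}Y^{1/2-1/r}\quad(2\le r\le\infty),\qquad \|D_zw\|_{L^2}\le CX^{1-\beta}(|z|Y)^\beta.
$$
With Hölder's inequality and $\|D_zv_i\|_{L^2}\le A|z|$, they give
$$
\begin{aligned}
\|w^2\|_{L^2}&\le CX^{3/2}Y^{1/2},\\
\|D_z(w^2)\|_{L^2}&\le C|z|^\beta X^{3/2-\beta}Y^{1/2+\beta},\\
\big\|w^2|D_zv_i|^\beta\big\|_{L^2}&\le\|w\|_{L^{4/(1-\beta)}}^2\|D_zv_i\|_{L^2}^\beta\le C(A|z|)^\beta X^{(3-\beta)/2}Y^{(1+\beta)/2}.
\end{aligned}
$$
Since $\beta<\frac14$ and $X\le Y$, it follows that
$$
\|G\|_{L^2}+\sup_{0<|z|\le1}|z|^{-\beta}\|D_zG\|_{L^2}\le CA^{1/4}X^{5/4}Y^{3/4}. \tag{19}
$$
The functions $\sigma[\phi_i]$ are bounded in $C^a$, so also $\|D_zG\|_{L^2}\le C|z|^aY$ for $|z|\le1$.

Fix $n\ge1$. In the integral defining $\|G\|_{\mathcal H}^2$, use the last bound for $|z|\le e^{-n}$ and (19) elsewhere. This gives
$$
\|G\|_{\mathcal H}\le Ce^{-(a-\beta)n}Y+Cn^{1/2}A^{1/4}X^{5/4}Y^{3/4}.
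$$
Insert this in (18) and absorb $Y$ by Young's inequality:
$$
(X^2)'\le Ce^{-2(a-\beta)n}\|h\|_*^2+C\big(1+n^{4/5}\|h\|_*^{8/5}A^{2/5}\big)X^2.
$$
The function $\|h\|_*^{8/5}A^{2/5}\le\|h\|_*^2+A^2$ is integrable, and $X(0)=0$. Therefore
$$
\sup_tX^2\le C\exp\big(-2(a-\beta)n+Cn^{4/5}\big).
$$
Let $n\to\infty$. $\square$

### 5.2. Lipschitz coefficients

**Proposition 8.** Assume (c), and let $\phi\in S(h)$. Then either $S(h)=\{\phi\}$ or $\inf_{t,x}|\sigma(\phi(t,x))|>0$.

*Proof.* Suppose first that $u_0\equiv c$ and $\sigma(c)=0$. Since $\phi$ is bounded, $\mathcal N\sigma[\phi]\le C\mathcal N(\phi-c)$. Then (8), (9) and (12) give $\phi\equiv c$, so $S(h)$ is a singleton.

Otherwise $\inf|\sigma(u_0)|>0$. The closure of the range of $u_0$ lies in a component $(c_-,c_+)$ of $\{\sigma\ne0\}$. We show that $\inf\phi>c_-$ when $c_-$ is finite. The argument for $c_+$ is symmetric, and the two bounds prove the proposition.

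Translate so that $c_-=0$, and hence $\sigma(0)=0$. By (17), there are $R,c>0$ such that $\phi\ge c$ for $|x|\ge R$. If $\inf\phi\le0$, there is a first time $\tau>0$ at which $\phi(\tau,x_0)=0$ for some $x_0$, and $|x_0|<R$.

Take $0\le\chi\in C_c^\infty(\mathbb R)$ with $\chi=1$ on $[-R,R]$. For $t<\tau$, put
$$
g=\phi^{-2},\qquad f=\chi g,\qquad G=f^2\sigma(\phi)/\phi.
$$
The function $\chi'g$ is bounded in $L^2$ uniformly for $t<\tau$. On compact subintervals of $[0,\tau)$, the function $\phi$ is bounded below by a positive constant. So (16) allows us to test the equation with $\chi^2\phi^{-5}$:
$$
\begin{aligned}
\frac d{dt}\|f\|_{L^2}^2&=-5\int\chi^2g_x^2-4\int\chi\chi'gg_x-4\langle h,G\rangle\\
&\le-4\int(f_x-\chi'g)f_x-4\langle h,G\rangle\\
&\le-2\|f_x\|_{L^2}^2+C+4\|h\|_*\|G\|_{\mathcal H}.
\end{aligned}
$$
On bounded subsets of $(0,\infty)$, the function $\sigma(u)/u$ is bounded and has derivative $O(1/u)$ almost everywhere. Also $f|\phi_x|/\phi=\frac12|f_x-\chi'g|$. Hence
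$$
|G|\le Cf^2,\qquad |G_x|\le Cf(|f_x|+|\chi'g|).
$$
Let $X^2=1+\|f\|_{L^2}^2$ and $Y^2=X^2+\|f_x\|_{L^2}^2$. Since $\|f\|_{L^\infty}^2\le XY$ and $\beta<\frac12$,
$$
\|G\|_{\mathcal H}\le C\|G\|_{L^2}^{1-\beta}\|G_x\|_{L^2}^\beta\le C(XY)^{1/2}X^{1-\beta}Y^\beta\le CXY.
$$
Young's inequality now gives $(X^2)'\le C(1+\|h\|_*^2)X^2$. Thus $X$ is bounded on $[0,\tau)$, and Fatou's lemma gives
$$
\int_{-R}^R\phi(\tau,x)^{-4}dx<\infty.
$$
But $0\le\phi(\tau,x)\le C|x-x_0|^H$ and $4H>1$, a contradiction. $\square$

## 6. The lower bound

Fix a family of solutions $(u^\varepsilon)$. For $\phi\in S(h)$, call $(\phi,h)$ *attainable* if
$$
\liminf_{\varepsilon\to0}\varepsilon\log\mathbb P(u^\varepsilon\in O)\ge-\tfrac12\|h\|_{\mathcal K}^2\qquad\text{for every open }O\ni\phi.
$$

Let $h^\varepsilon$ be predictable, with $\|h^\varepsilon\|_{\mathcal K}\le N$ for some $N>0$. Let $g^\varepsilon$ be its Riesz representative in $\mathcal H$, and define
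$$
\frac{d\mathbb Q^\varepsilon}{d\mathbb P}=\exp\Big(\varepsilon^{-1/2}\int_0^Tg^\varepsilon dW-\frac1{2\varepsilon}\|h^\varepsilon\|_{\mathcal K}^2\Big).
$$
By Girsanov's theorem, under $\mathbb Q^\varepsilon$ we have $u^\varepsilon=\bar u+Z[\sigma[u^\varepsilon]]$, with control $h^\varepsilon$ and a new noise $\widetilde W$.

The variable $M=\int g^\varepsilon d\widetilde W$ satisfies $\mathbb Q^\varepsilon(|M|>2N)\le\frac14$. Since $d\mathbb P/d\mathbb Q^\varepsilon=\exp(-\varepsilon^{-1/2}M-\|h^\varepsilon\|_{\mathcal K}^2/(2\varepsilon))$,
$$
\mathbb P(u^\varepsilon\in O)\ge\exp\Big(-\frac{N^2}{2\varepsilon}-\frac{2N}{\sqrt\varepsilon}\Big)\Big(\mathbb Q^\varepsilon(u^\varepsilon\in O)-\frac14\Big). \tag{20}
$$

**Lemma 9.** The set $S(h)$ is nonempty. If $S(h)=\{\phi\}$, then $(\phi,h)$ is attainable.

*Proof.* Take $h^\varepsilon=h$. The laws of $u^\varepsilon$ under $\mathbb Q^\varepsilon$ are tight. By (13) and (14), for each $\psi$,
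$$
\ell_\psi(u^\varepsilon)-\int_0^T\langle h,\psi\sigma[u^\varepsilon]\rangle dt
$$
has second moment $O(\varepsilon)$ under $\mathbb Q^\varepsilon$. This is a continuous function of $u^\varepsilon$, so it vanishes on the support of every limit law. By (15), that support lies in $S(h)$.

If $S(h)=\{\phi\}$, then $\mathbb Q^\varepsilon(u^\varepsilon\in O)\to1$ for every open $O\ni\phi$. Apply (20) and let $N\downarrow\|h\|_{\mathcal K}$. $\square$

**Lemma 10.** If $\phi\in S(h)$ and $\inf_{t,x}|\sigma[\phi]|>0$, then $(\phi,h)$ is attainable.

*Proof.* Let $2c=\inf|\sigma[\phi]|$.

*Step 1: compactly supported controls.* Suppose $\chi h=h$ for some $\chi\in C_c^\infty(\mathbb R)$. For small $r>0$, let
$$
\Omega_t=\{\|(u^\varepsilon-\phi)^t\|_{\alpha,1}\le r\}.
$$
By (7), on $\Omega_t$ we have $|\sigma[u^\varepsilon](t)|\ge c$ on a bounded interval containing $\operatorname{supp}\chi$. On that event,
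$$
m(t)=\chi\,\frac{\sigma[\phi](t)-\sigma[u^\varepsilon](t)}{\sigma[u^\varepsilon](t)}
\qquad\text{satisfies}\qquad\|m(t)\|_{C^a}\le Cr^\kappa.
$$
Use the feedback control $h^\varepsilon(t)=1_{\Omega_t}(1+m(t))h(t)$. By (6) and $\chi h=h$,
$$
\|h^\varepsilon\|_{\mathcal K}\le(1+Cr^\kappa)\|h\|_{\mathcal K},\qquad \sigma[u^\varepsilon]h^\varepsilon=1_{\Omega_t}\sigma[\phi]h.
$$
Let
$$
V^\varepsilon(t,x)=\sqrt\varepsilon\int_0^tp_{t-s}(x-\cdot)\sigma[u^\varepsilon](s)\,d\widetilde W_s.
$$
By Proposition 6 and Lemmas 4 and 5, $V^\varepsilon\to0$ in $\mathcal E$ in $\mathbb Q^\varepsilon$-probability.

On $\Omega_t$, the choice of control gives $u^\varepsilon-\phi=V^\varepsilon$ up to time $t$. The function $t\mapsto\|(u^\varepsilon-\phi)^t\|_{\alpha,1}$ is continuous and starts at zero. On the event $\{\|V^\varepsilon\|_{\alpha,1}<r\}$ it therefore never reaches $r$, and $u^\varepsilon=\phi+V^\varepsilon$ on the whole strip.

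Hence $\mathbb Q^\varepsilon(u^\varepsilon\in O)\to1$ for every open $O\ni\phi$. Apply (20) and let $r\to0$.

*Step 2: general controls.* Let $\rho$ be a smooth probability density supported in $[-1,1]$. For $R\ge2$, put $\chi_R=1_{[-R,R]}*\rho$. Then
$$
\int|D_z\chi_R(y)|^2|z|^{-1-2\beta}dz\le C\big(|y-R|^{-2\beta}+|y+R|^{-2\beta}\big).
$$
By the product rule and (5), multiplication by $\chi_R$ is bounded on $\mathcal H$ uniformly in $R$. The same holds on $\mathcal H^*$ by duality. Density of $C_c^\infty$ and dominated convergence give $\chi_Rh\to h$ in $\mathcal K$.

Put $v=\phi-\bar u$ and $\phi_R=\bar u+\chi_Rv$. By (17), $\phi_R\to\phi$ uniformly, with bounded $H$-Hölder norms. So $\phi_R\to\phi$ in $\mathcal E$. By (7), $\sigma[\phi_R]\to\sigma[\phi]$ in $C^a(\mathbb R)$, uniformly in time. In particular, $|\sigma[\phi_R]|\ge c$ for large $R$. Define
$$
m_R=\chi_R\Big(\frac{\sigma[\phi]}{\sigma[\phi_R]}-1\Big),\qquad e_R=2\chi_R'v_x+\chi_R''v,\qquad h_R=\chi_Rh+m_Rh-\frac{e_R}{\sigma[\phi_R]}.
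$$
Both $m_R$ and $e_R$ vanish outside the two intervals $|x\mp R|\le1$. We have $\sup_t\|m_R(t)\|_{C^a}\to0$, and (16) gives $e_R\to0$ in $L^2([0,T]\times\mathbb R)$. Thus $h_R\to h$ in $\mathcal K$, by (6).

Finally,
$$
(\partial_t-\partial_x^2)(\chi_Rv)=\chi_R\sigma[\phi]h-e_R=\sigma[\phi_R]h_R,
$$
with zero initial value. So $\phi_R\in S(h_R)$ by (15), and $(\phi_R,h_R)$ is attainable by Step 1. Any open $O\ni\phi$ contains $\phi_R$ for large $R$. Let $R\to\infty$. $\square$

**End of the proof of Theorem 1.** Let $\phi\in S(h)$.

- Under (a), the pair is attainable by Proposition 7 and Lemma 9.
- Under (b), it is attainable by Lemma 10, because $\phi$ is bounded.
- Under (c), Proposition 8 shows that one of the two lemmas applies.

Optimizing over $h$ and $\phi\in O$ gives the lower bound. $\square$

## 7. Sharpness: proof of Theorem 2

Let $J=[0,1]$, and put
$$
\eta(t)=e^{-1/t},\qquad \omega(t)=\eta'(t)\eta(t)^\beta=t^{-2}\eta(t)^{1+\beta}.
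$$
Both coefficients below are defined to be zero at $t=0$. Their derivatives of order $j=0,1,2$ in $(x,u)$ are $O(\omega\eta^{-j})$. By interpolation, their $C^{1+\gamma}$ norms are $O(t^{-2}\eta^{\beta-\gamma})$, which is bounded for every $\gamma<\beta$. In particular, (A) holds with $\theta=1$.

Both also satisfy $\sigma[\bar u]=0$, so $\bar u$ solves (1). We construct a different path of finite cost.

### 7.1. Two elementary estimates

First, suppose $g$ is supported in $J$, $|g|\le1$, and $G(x)=\int_0^xg$ satisfies $|G|\le C\eta$, where $0<\eta\le1$. Then
$$
\|g\|_*\le C\eta^\beta. \tag{21}
$$
Indeed, integration by parts gives $|\hat g(\xi)|\le C\eta+|\xi|\,|\widehat{1_JG}(\xi)|$. By Plancherel, the frequencies $|\xi|\le1/\eta$ contribute at most $C\eta^{2\beta}$ to $\|g\|_*^2$. The remaining frequencies contribute at most $C\eta^{2\beta}\|g\|_{L^2}^2$.

Second, let $K=2e/\cos1$ and $\varrho\in(0,1]$. Suppose $0\le q_s\le1$ is supported in $J$. Assume that, for $s\le1$, its mean on every subinterval of $J$ of length at least $K\eta(s)$ lies in $[\varrho/K,K\varrho]$. Then there are absolute constants $c_1,c_2>0$ such that, uniformly for $x\in J$ as $t\downarrow0$,
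$$
c_1\varrho-o(1)\le\frac1{\eta(t)}\int_0^t\eta'(s)P_{t-s}q_s(x)\,ds\le c_2\varrho+o(1). \tag{22}
$$
To see this, suppose $t-s\ge K^2\eta(t)^2$. Integrating over a subinterval of $J$ of length $\sqrt{t-s}$ containing $x$ gives $P_{t-s}q_s(x)\ge c_1\varrho$. Summing over intervals of that length gives $P_{t-s}q_s(x)\le c_2\varrho$. The remaining times contribute $O(\eta(t)^2)$ to $\int\eta'$, since $\eta'$ is bounded.

In each example we choose $g_t$ as in (21), with $\eta=\eta(t)$, and $q_t$ as in (22). For constants $B>0$ and $0<t_0\le\min(1,T)$, put
$$
h(t)=B\eta(t)^{-\beta}g_t1_{\{t\le t_0\}},\qquad w(t)=B\int_0^{t\wedge t_0}\eta'(s)P_{t-s}q_s\,ds.
$$
Then $h\in\mathcal K$ by (21). The function $w$ is nonzero, and belongs to $\mathcal E$ because it solves the heat equation with a bounded source. It suffices to arrange
$$
\sigma[\bar u+w](t)\,g_t=\omega(t)q_t\qquad(0<t\le t_0), \tag{23}
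$$
since then $\bar u+w\in S(h)$.

### 7.2. Example (i)

Let $u_0\equiv1$. Take a smooth $\zeta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Set
$$
\sigma(t,x,u)=\omega(t)\cos\Big(\frac x{\eta(t)}\Big)\,\zeta\Big(\frac{u-1}{\eta(t)}\Big),\qquad g_t=1_J\cos\Big(\frac{\cdot}{\eta(t)}\Big),\qquad q_t=g_t^2.
$$
Estimates (21) and (22) apply with $\varrho=1$. Take $B=2/c_1$ and $t_0$ small. Then $w\ge\eta$ on $(0,t_0]\times J$, which gives (23).

It remains to show that every solution $u$ of (1) equals $1$. By (14) and locality of the Itô integral, $\ell_\psi(u)=0$ almost surely on the event that $u<1$ on $\operatorname{supp}\psi$. Use a countable dense family of test functions in each rational rectangle. It follows that, almost surely, $u$ solves the heat equation in the open set $\{u<1,\ 0<t<T\}$, and is smooth there.

For $r>0$, put $U=u-1+re^{2t}\cosh x$. This function is positive at $t=0$ and tends to $+\infty$ as $|x|\to\infty$. Wherever $U<0$ and $t<T$, it satisfies $(\partial_t-\partial_x^2)U>0$. Hence it has no negative minimum on any strip $[0,T']\times\mathbb R$ with $T'<T$. Letting $r\to0$ gives $u\ge1$.

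By (13), the stochastic integral in the mild equation is square integrable, so $\mathbb Eu(t,x)=1$. Therefore $u\equiv1$.

### 7.3. Example (ii)

Let $u_0=\sin x$, so that $\bar u=e^{-t}\sin x$. On $J$, for $t\le1$, we have $2/K\le\partial_x\bar u\le1$. Put $B=3/c_1$, and choose $0<\varrho<\frac18$ with $Bc_2\varrho<\frac18$.

Let $\Theta$ be smooth and $1$-periodic, equal to $0$ on $[0,\varrho]\cup[\frac12,1]$ and to $1$ on $[2\varrho,\frac14+\varrho]$. Let $\Psi$ be the $1$-periodic extension of $1_{[0,\varrho]}-1_{[1/2,1/2+\varrho]}$, and let $\Psi_+$ be its positive part. Then
$$
(\Theta(y+r)-\Theta(y))\Psi(y)=\Psi_+(y)\qquad\text{for all }y\text{ and }r\in[2\varrho,\tfrac14]. \tag{24}
$$
Set
$$
\sigma(t,x,u)=\omega(t)\Big[\Theta\Big(\frac u{\eta(t)}\Big)-\Theta\Big(\frac{\bar u(t,x)}{\eta(t)}\Big)\Big],
$$
$$
g_t=1_J\Psi\big(\bar u(t)/\eta(t)\big),\qquad q_t=1_J\Psi_+\big(\bar u(t)/\eta(t)\big).
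$$
The coefficient and its first derivatives in $(x,u)$ are bounded and continuous, and $\partial_x\partial_u\sigma=0$. So all of (H) other than (2) holds.

The function $\Psi$ has a bounded primitive. Integration by parts gives $|\int_0^xg_t|\le C\eta(t)$, so (21) applies. The change of variable $y=\bar u(t,x)/\eta(t)$ verifies the averaging hypothesis of (22).

By the choice of $B$ and $\varrho$, (22) gives $2\varrho\le w/\eta\le\frac14$ on $(0,t_0]\times J$ for small $t_0$. Now (24) gives (23), which completes the proof of Theorem 2. $\square$
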